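# The unitary dual of the graded Hecke algebra of type $F_4$ with parameters $(1,2)$, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru classified the unitary modules with real central character of the graded Hecke algebra of type $F_4$ with parameters $(1,2)$, using computer calculations of intertwining operators. We give a proof that can be checked by hand. Outside a ball of central characters, the Dirac operator reduces the problem to eight multiplicity-free families. Inside the ball, a few explicit signs and deformation arguments suffice. The proof also corrects the classification, which omits a triangle of complementary series and an isolated module.

## 1. Introduction

**1.1.** In Lusztig's classification [L3], the Iwahori-spherical representations of the non-split inner form of $p$-adic $E_7$ are governed by an affine Hecke algebra of type $F_4$ with unequal parameters. For real central character one may pass to its graded version $\mathbb H=\mathbb H(F_4,(1,2))$ [L1]. The method of Barbasch and Moy [BM1, BM2] then relates unitarity for the group to unitarity for $\mathbb H$.

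The unitary dual of $\mathbb H$ is the main result of [Ci1, Theorem 5.1]. The proof there multiplies matrices in the irreducible representations of $W(F_4)$ by computer. It also works out many composition series and compares signatures with the spherical unitary duals of smaller algebras. The non-unitary principal series are excluded by a machine computation on every region. We know of no later proof.

**1.2.** We prove the whole classification, including its spherical part, without these computations. The result is Theorem 5.1. It differs from the table of [Ci1], which we quote in its arXiv version, in the places listed in §5.1.

The proof has three ingredients.

1. One commutator identity gives every rank-one intertwining operator that we need (Lemma 3.1).
2. A unitary module whose central character satisfies $\lVert\chi\rVert^2>9$ misses five $W$-types. The formula for the square of the Dirac operator then forces it into a degenerate principal series (§4).
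3. For $\lVert\chi\rVert^2\le 9$ few reducibility hyperplanes remain. The maximal parabolic cases are limits of two-parameter families, and the principal series are decided by a parity count.

**1.3.** The Dirac operator is that of [BCT]. Its inequality was used in [Ci2] to restrict the $W$-types of unitary modules with large central character; here we use its square as a system of relations. Modules with one $W$-type are studied in [BM4, CM]. Lemma 3.1 is a Hecke algebra version of the spectrum generating operator of [BÓØ]. Step 1 in §5.4 is the fundamental parallelepiped argument of Barbasch and Miller [Ba, Mi]. Testing a region on its walls appears in [BC], and wall crossing underlies the recent treatment [Ci3] of generic modules with equal parameters.

From [Ci1] we keep the coordinates, the division into cases, the use of the Iwahori–Matsumoto involution, and most of the test $W$-types. We use none of its results.

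Section 2 recalls the classification of irreducible modules, and §3 treats Hermitian forms. Section 4 deals with large central characters, and §5 states and proves the theorem.

## 2. Preliminaries

**2.1.** Let $V=\mathbb R^4$. The long roots are $\pm2e_i$ and $(\pm1,\pm1,\pm1,\pm1)$, with $k_\alpha=1$. The short roots are $\pm e_i\pm e_j$, with $k_\alpha=2$. The simple roots are $(1,-1,-1,-1)$, $2e_4$, $e_3-e_4$, $e_2-e_3$, and $w_0=-1$. The algebra $\mathbb H$ is generated by $W$ and $\mathrm{Sym}(V_{\mathbb C})$, with $\omega s_\alpha-s_\alpha s_\alpha(\omega)=k_\alpha(\omega,\alpha^\vee)$ for simple $\alpha$. Put
$$T_\omega=\tfrac12\sum_{\alpha>0}k_\alpha(\omega,\alpha^\vee)s_\alpha,\qquad \tilde\omega=\omega-T_\omega .$$
Then $\mathbb H$ is also presented by $w\tilde\omega w^{-1}=\widetilde{w\omega}$ and $[\tilde\omega,\tilde\omega']=-[T_\omega,T_{\omega'}]$. The element
$$\Omega=\sum e_i^2=\sum\tilde e_i^{\,2}+\sum T_{e_i}^2$$
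acts by $(\chi,\chi)$ on a module with central character $\chi$ [BCT, §2].

Unitarity refers to the involution $w^*=w^{-1}$, $\tilde\omega^*=-\tilde\omega$ for $\omega\in V$. The Iwahori–Matsumoto involution is $w\mapsto\mathrm{sgn}(w)w$, $\omega\mapsto-\omega$. It preserves unitarity and central characters. The *dual* of a module will mean its twist by this involution.

**2.2.** The group $W$ maps onto $S_3\times S_3$, the two factors being generated by the long and the short reflections. Let $\epsilon_l,\epsilon_s$ be the sign characters of these factors and $D_l,D_s$ their two-dimensional representations. Put $\epsilon=\epsilon_l\epsilon_s=\mathrm{sgn}$, $\Lambda=\bigwedge^2V$ and $Q=\mathrm{Sym}^2V-1$. Juxtaposition denotes the tensor product. The character table [K] gives, for $i\in\{l,s\}$,
$$VV=1+Q+\Lambda,\quad VQ=V+VD_l+VD_s+VD_lD_s,\quad VVD_i=D_i+Q+Q\epsilon_i+\Lambda D_i. \tag{2.1}$$
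The constituents of $\bigwedge^\bullet V\otimes D_lD_s$ are $D_lD_s$, $VD_lD_s$, $\Lambda$, $\Lambda\epsilon_l$ and $\Lambda D_l=\Lambda D_s$. We call these five the *middle types*.

Let $S$ be the spin module of the pin cover $\widetilde W$, so that $S\otimes S^*=\bigwedge^\bullet V$. Taking inner products of characters, or using [Mo], one finds
$$SV=S+S',\qquad SQ=S'+S'',\qquad SVD_i=SD_i+S''. \tag{2.2}$$
Here $S,\ S\epsilon_l,\ SD_l,\ SD_s,\ S',\ S'\epsilon_l,\ S''$ are distinct irreducible representations, of dimensions $4,4,8,8,12,12,24$. All are fixed by tensoring with $\epsilon$, and $S''\epsilon_l=S''$.

**2.3.** Let $M$ be a Levi subsystem, $V^M$ its orthogonal complement, and $\sigma$ a module for its Hecke algebra. For a chamber $P$ of $V^M$ and $\nu\in V^M$, let $X_P(\sigma,\nu)$ be the parabolically induced module. Its composition factors do not depend on $P$, and we write $\operatorname{Ind}_M(\sigma\otimes\nu)$ when only these matter. If $\sigma$ is a discrete series and $\nu\in\overline P$, we write $X(\sigma,\nu)$, or simply $X$.

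Table 1 lists the discrete series of the Levi subalgebras, labelled by nilpotent orbits of $E_7$. A tilde marks short roots. The module $\sigma$ is the Steinberg module $\mathrm{St}$ unless stated otherwise. A star marks a discrete series of dimension greater than one, which is determined by its central character. We put $g=3\nu_1^2+3\nu_1\nu_2+\nu_2^2$.

**Table 1.** The labels in brackets are those of [Ci1].

| Orbit | $M,\sigma$ | $\chi$ | $\lVert\chi\rVert^2$ | Lowest types |
|---|---|---|---|---|
| $(3A_1)''$ | $\emptyset$ | $\chi$ | $\lVert\chi\rVert^2$ | $1\ [1_1]$ |
| $4A_1$ | $A_1$ | $(a,b,c,\frac12)$ | $\frac14+a^2+b^2+c^2$ | $D_l\ [2_3]$ |
| $A_2+3A_1$ | $A_2$ | $(\frac12,-\frac12,-\frac12,\frac12)+\nu_1(2,1,1,0)+\nu_2(1,1,0,0)$ | $1+2g$ | $\epsilon_l\ [1_3]$ |
| $(A_3+A_1)''$ | $\tilde A_1$ | $(\frac{x+y}2,\frac{x-y}2,1+\frac z2,-1+\frac z2)$ | $2+\frac12(x^2+y^2+z^2)$ | $V\ [4_2]$ |
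| $A_3+2A_1$ | $A_1+\tilde A_1$ | $(p,1+q,-1+q,\frac12)$ | $\frac94+p^2+2q^2$ | $VD_l\ [8_3]$ |
| $D_4(a_1)+A_1$ | $B_2,\epsilon_s$ | $(\nu_1,\nu_2,\frac32,\frac12)$ | $\frac52+\nu_1^2+\nu_2^2$ | $Q\ [9_1],\ D_s\ [2_1]$ |
| $A_3+A_2+A_1$ | $A_2+\tilde A_1$ | $(\frac12,\frac12,-\frac32,\frac12)+t(2,1,1,0)$ | $3+6t^2$ | $V\epsilon_l\ [4_4]$ |
| $D_4+A_1$ | $B_2$ | $(\nu_1,\nu_2,\frac52,\frac12)$ | $\frac{13}2+\nu_1^2+\nu_2^2$ | $Q\epsilon_l\ [9_3]$ |
| $D_5(a_1)+A_1$ | $B_3,*$ | $(\frac32+t,-\frac32+t,\frac32,\frac12)$ | $7+2t^2$ | $D_lD_s\ [4_1]$ |
| $A_5''$ | $\tilde A_2$ | $(\nu_2+\frac{3\nu_1}2,2+\frac{\nu_1}2,\frac{\nu_1}2,-2+\frac{\nu_1}2)$ | $8+g$ | $VD_s\ [8_1]$ |
| $A_5+A_1$ | $\tilde A_2+A_1$ | $(\frac14,\frac74,-\frac14,-\frac94)+\frac t2(3,1,1,1)$ | $\frac{33}4+3t^2$ | $\Lambda\epsilon_l\ [6_1]$ |
| $D_6(a_2)$ | $C_3,*$ | $(t,\frac52,\frac32,\frac12)$ | $\frac{35}4+t^2$ | $VD_lD_s\ [16_1]$ |
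| $D_5+A_1$ | $B_3$ | $(2+t,-2+t,\frac52,\frac12)$ | $\frac{29}2+2t^2$ | $VD_s\epsilon_l\ [8_2]$ |
| $D_6(a_1)$ | $C_3,\epsilon_s$ | $(t,\frac72,\frac32,\frac12)$ | $\frac{59}4+t^2$ | $Q\epsilon_s\ [9_2]$ |
| $D_6$ | $C_3$ | $(t,\frac92,\frac52,\frac12)$ | $\frac{107}4+t^2$ | $Q\epsilon\ [9_4]$ |

The table is completed by the nine discrete series of $\mathbb H$, one for each lowest type below.

| Orbit | $2\chi$ | $\lVert\chi\rVert^2$ | Lowest types |
|---|---|---|---|
| $E_7(a_5)$ | $(5,3,1,1)$ | $9$ | $\Lambda D_l,\ \Lambda$ |
| $E_7(a_4)$ | $(7,3,1,1)$ | $15$ | $V\epsilon_s,\ D_s\epsilon_l$ |
| $E_7(a_3)$ | $(9,5,1,1)$ | $27$ | $VD_l\epsilon_s,\ \epsilon_s$ |
| $E_7(a_2)$ | $(11,5,3,1)$ | $39$ | $V\epsilon$ |
| $E_7(a_1)$ | $(13,7,3,1)$ | $57$ | $D_l\epsilon_s$ |
| $E_7$ | $(17,9,5,1)$ | $99$ | $\epsilon$ |

All parameters are nonnegative. We take $a\ge b\ge c$, $x\ge y\ge z$, and $\nu_1\ge\nu_2$ when $M=B_2$. In the first row $\chi$ is dominant. The *height* of a row, or of its lowest types, is the value of $\lVert\chi\rVert^2$ at $\nu=0$.

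We quote the following from the Langlands classification [E], Lusztig's geometric classification [L2; L4, §24], Spaltenstein's table [Sp], and [O].

**Theorem 2.1.**

(a) *Each $X(\sigma,\nu)$ has a unique irreducible quotient $L=L(\sigma,\nu)$, with one exception. In row $D_4(a_1)+A_1$ with $\nu_1=\nu_2$, it is a direct sum of two modules with this property, one for each lowest type. These quotients list every irreducible module with real central character exactly once.*

(b) *The lowest types occur once in $X$ and lie in its irreducible quotients. All other $W$-types and composition factors of $X$ have greater height. The statement about composition factors also holds in Levi subalgebras.*

(c) *The modules $X(\sigma,0)$, including the discrete series, are unitary.*

## 3. Hermitian forms

**3.1.** Let $\sigma$ be one-dimensional. We recall the standard intertwining operators [BM3, §1]. The multiplicity space of a $W$-type $\mu$ in $X_P(\sigma,\nu)$ is the subspace $\mu^\sigma$ on which $W_M$ acts by $\sigma$.

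Two adjacent chambers determine a Levi subsystem $M'\supset M$ of rank one more, and a coordinate $t=t_{M'}(\nu)$. The operator between the two induced modules is induced from $M'$. It acts by a scalar $J_\eta(t)$ on the part of $\mu^\sigma$ lying in the $W_{M'}$-type $\eta$. Let $J(\nu)$ be the product of these operators along a minimal gallery from $P$ to $-P$; each $M'$ occurs once. Up to a scalar, the invariant Hermitian form is $(w_0J(\nu)\,\cdot\,,\cdot)$.

Twisting by a character of $W$ changes the signs of the parameters $k_\alpha$. To compute $J_\eta$ we may therefore take $\sigma$ trivial. Write $\nu=t\varpi$ in the span of $M'$. The module induced to $M'$ has a basis $[\xi]$, $\xi\in W_{M'}\varpi$, and is multiplicity free in all our cases. Define
$$\mathsf m_\omega[\xi]=(\omega,\xi)[\xi],\qquad \Delta[\xi]=\sum_{\alpha\in M',\,(\alpha,\xi)>0}\frac{k_\alpha}{(\alpha,\xi)}\,[s_\alpha\xi].$$
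The operator $\Delta$ commutes with $W_{M'}$, so it acts on $\eta$ by a scalar $\Delta_\eta$. Join $\eta$ to $\eta'$ if some $\mathsf m_\omega$ has a nonzero component $\eta\to\eta'$. This graph is connected, because polynomials restrict to all functions on the orbit.

**Lemma 3.1.** *For an edge $\eta\to\eta'$ put $\delta=\frac12(\Delta_\eta-\Delta_{\eta'})$. The corresponding component of $\tilde\omega$ is $t+\delta$ times that of $\mathsf m_\omega$, and*
$$J_{\eta'}/J_\eta=(t-\delta)/(t+\delta).$$

*Proof.* The vector $[\varpi]$ has weight $\rho_M+t\varpi$, where $\rho_M=\frac12\sum_{\alpha\in M^+}k_\alpha\alpha^\vee$. The roots of $M$ contribute $(\omega,\rho_M)$ to the action of $T_\omega$ on it. By equivariance,
$$\tilde\omega[\xi]=t(\omega,\xi)[\xi]-\tfrac12\sum_{(\alpha,\xi)>0}k_\alpha(\omega,\alpha^\vee)[s_\alpha\xi].$$
Since $(\omega,\alpha^\vee)(\alpha,\xi)=(\omega,\xi-s_\alpha\xi)$, this says $\tilde\omega=t\,\mathsf m_\omega-\frac12[\Delta,\mathsf m_\omega]$. For the opposite chamber the commutator has the opposite sign. Now compare components. ∎

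Applying $\Delta$ to the $W_M$-invariant function of type $\eta$ gives the following values. In $B_n$, the roots $e_i\pm e_j$ have parameter $k$ and the roots $e_i$ have parameter $k'$. Each graph is a path in the order shown. The last has one more edge, from $2\times1$ to $1\times2$, with $\delta=k'+\frac k2$.

| $M\subset M'$; $\varpi$ | Types $\eta$ | $\Delta_\eta$ | $\delta$ |
|---|---|---|---|
| $\emptyset\subset A_1$; fundamental coweight | $2,\ 11$ | $k,\ -k$ | $k$ |
| $A_1\subset A_2$; fundamental coweight | $3,\ 21$ | $2k,\ -k$ | $\frac{3k}2$ |
| $B_{n-1}\subset B_n$; $e_1$ | $n\times0$, $(n-1)\times1$, $(n-1,1)\times0$ | $k'+2(n-1)k$, $-k'$, $k'-2k$ | $k'+(n-1)k$, $k-k'$ |
| $A_{n-1}\subset B_n$; $(1,\dots,1)$ | $(n-j)\times j$ | $k'(n-2j)+\frac k4((n-2j)^2-n)$ | $k'+(\frac{n-1}2-j)k$, $0\le j<n$ |
| $A_1+B_1\subset B_3$; $(1,1,0)$ | $3\times0$, $2\times1$, $21\times0$, $11\times1$, $1\times2$ | $2k'+\frac{9k}2$, $\frac{3k}2$, $2k'-\frac{3k}2$, $-\frac{5k}2$, $\frac k2-2k'$ | $k'+\frac{3k}2$, $\frac{3k}2-k'$, $k'+\frac k2$, $k'-\frac{3k}2$ |

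Before twisting, $(k,k')=(1,2)$ for $B_3\subset F_4$, and $(k,k')=(2,\frac12)$ for $C_3$ and its subsystem $B_2$.

**3.2.** Suppose that $\sigma$ is also a discrete series. Normalize each factor of $J$ to be $1$ on the type $\eta_0$ through which the lowest type passes. The factors have no poles for $t>0$, so
$$J_\eta(t)=\prod\frac{t-|\delta|}{t+|\delta|}, \tag{3.1}$$
the product being over a path from $\eta_0$ to $\eta$. Take the form to be positive on the lowest type. Then $L$ is $X$ modulo the radical of the form. If $\dim\mu^\sigma=1$, the *sign* of the form on $\mu$ is that of $\pm\prod(t-|\delta|)$, where $\pm$ compares the actions of $w_0$ on $\mu$ and on the lowest type.

The *walls* are the hyperplanes $|t|=|\delta|\ne0$, and the *cells* are the components of their complement. In row $D_4(a_1)+A_1$ we also remove the diagonal. For $M=A_2$ and $\tilde A_2$ put
$$(\beta_1,\beta_2,\beta_3)=(2\nu_1+\nu_2,\ \nu_1+\nu_2,\ \nu_1),\qquad (\gamma_1,\gamma_2,\gamma_3)=(3\nu_1+2\nu_2,\ 3\nu_1+\nu_2,\ \nu_2).$$
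Write $a_i$ for any of $a,b,c$, and $x_i$ for any of $x,y,z$. The table of §3.1 gives these walls.

| $M,\sigma$ | Walls |
|---|---|
| $\emptyset$ | $(\alpha,\chi)=k_\alpha$ |
| $A_1$ | $a_i\in\{\frac32,\frac52\}$; $\lvert a_i\pm a_j\rvert=2$; $\lvert a\pm b\pm c\rvert=\frac32$ |
| $\tilde A_1$ | $x_i\in\{1,3\}$; $\lvert x_i\pm x_j\rvert=1$; $\lvert x\pm y\pm z\rvert=6$ |
| $A_1+\tilde A_1$ | $p\in\{\frac12,\frac52,\frac72\}$; $q\in\{\frac32,\frac52,\frac72\}$; $\lvert p\pm2q\rvert=\frac32$; $\lvert p\pm q\rvert=3$ |
| $A_2$ | $\beta_i\in\{1,2,3\}$; $\gamma_i=2$ |
| $\tilde A_2$ | $\beta_i\in\{1,3,5\}$; $\gamma_i=1$ |
| $B_2,\mathrm{St}$ | $\nu_1\pm\nu_2\in\{1,4\}$; $\nu_i\in\{\frac32,\frac92\}$ |
| $B_2,\epsilon_s$ | $\nu_1\pm\nu_2=3$; $\nu_i\in\{\frac52,\frac72\}$ |

**3.3.** We use four standard principles.

**(P1)** On a cell, $X$ is irreducible and the signature is constant. A cell containing $0$ is unitary. The signature is also constant on a connected piece of a wall that meets no other wall. Indeed, only one factor of $J$ is singular there, and its rank is $\dim L$.

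**(P2)** Consider a polynomial family of irreducible Hermitian modules on a cell or a piece of a wall, and a point of its closure. The Jantzen filtration at that point writes the signature on each $W$-type as a sum of signatures of nondegenerate invariant forms on subquotients [V, BM1]. Hence, if the family is unitary, all composition factors at that point are unitary. Conversely, suppose that there are exactly two factors and both are unitary. If each contains a $W$-type on which the form of the family is positive definite, then the family is unitary.

**(P3)** Suppose that $X$ is irreducible and is unitarily induced from a Hermitian module of a Levi subalgebra. Then $X$ is unitary exactly when that module is. This applies when $\chi$ lies in the span of a subsystem $C_3\supset M$.

**(P4)** Suppose that $\nu\notin\overline P$, but that no coordinate $t_{M'}(\nu)$, oriented by $P$, equals a nonzero $-|\delta|$. Then the operators from a chamber containing $\nu$ to $P$ are invertible, so $X_P(\sigma,\nu)\cong X(\sigma,\nu)$.

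Suppose moreover that $\nu$ lies on a wall whose factor comes first in $J$. Suppose the image $Y$ of that factor is induced from a character of the corresponding $M'$. The form then descends to $Y$. By uniqueness at generic points of the wall, it is the form of §3.1 for $Y$. Thus $L$ is $Y$ modulo the radical of its own form.

## 4. Large central characters

**4.1.** By [BCT, §3], the Dirac operator $\mathcal D=\sum\tilde e_i\otimes e_i$ on $L\otimes S$ satisfies
$$\mathcal D^2=N(\tilde\eta)-(\chi,\chi) \tag{4.1}$$
on the isotypic part of each irreducible representation $\tilde\eta$ of $\widetilde W$. The constant $N(\tilde\eta)$ does not depend on $L$. If $L$ is unitary, then $\mathcal D$ is self-adjoint, so $\lVert\chi\rVert^2\le N(\tilde\eta)$ for every $\tilde\eta$ that occurs. The operator $\mathcal D$ commutes with $\widetilde W$ up to the sign character. After multiplication by a suitable multiple of the volume element, it commutes with $\widetilde W$ and has the same square.

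**Lemma 4.1.** *An irreducible unitary module with real central character that contains a middle type has $\lVert\chi\rVert^2\le9$.*

*Proof.* The equivariant map $\Lambda\to\operatorname{End}(D_lD_s)$, $\omega\wedge\omega'\mapsto[T_\omega,T_{\omega'}]$, is zero, because $\Lambda$ does not factor through $S_3\times S_3$. So $D_lD_s$ is an $\mathbb H$-module on which $\tilde\omega=0$. On it,
$$\Omega=\tfrac14\sum_{\alpha,\beta>0}k_\alpha k_\beta(\alpha^\vee,\beta^\vee)s_\alpha s_\beta .$$
For pairs of long roots, the diagonal coefficients add up to $3$ and the others to $4$. For pairs of short roots, the sums are $24$ and $32$. The off-diagonal terms here are rotations of order three, with normalized trace $-\frac12$. The mixed terms have trace $0$. Hence $\Omega=(3-2)+(24-16)=9$.

Since $\mathcal D=0$ on this module, $N=9$ on every constituent of $SD_lD_s$. For each middle type $\mu$, the product $S\mu$ contains such a constituent. ∎

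**4.2.** The eight *degenerate principal series* are induced from the four characters of $C_3$ and the four characters of $B_3$, with $\varpi=e_1$ and $\varpi=e_1+e_2$ respectively. The functions on the 24 points of $W\varpi$ decompose as $1+V+Q+VD_i+D_i$, with $i=l$ for $C_3$ and $i=s$ for $B_3$.

At the points making cosines $-1,\frac12,0$ with $\varpi$, the five spherical functions take the values
$$(1,1,1),\quad(-1,\tfrac12,0),\quad(1,0,-\tfrac13),\quad(-1,-\tfrac14,0),\quad(1,-\tfrac12,1).$$
The eigenvalue of $\Delta$ is the scalar product of this triple with $(\frac\kappa2,8\kappa,6\kappa')$. Here $(\kappa,\kappa')$ is $(k_{\rm long},k_{\rm short})$ for $C_3$ and $(k_{\rm short},\frac12k_{\rm long})$ for $B_3$. The graph is therefore a path with
$$\delta=\tfrac52\kappa+3\kappa',\quad\tfrac32\kappa+\kappa',\quad\tfrac32\kappa-\kappa',\quad\tfrac12\kappa-3\kappa'.$$
Label each edge by the value of $\lVert\chi\rVert^2$ at $t=|\delta|$. We obtain the following four chains and their duals.
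$$\begin{array}{lll}
I_1:&1\overset{99}{-}V\overset{39}{-}Q\overset{27}{-}VD_l\overset{57}{-}D_l, &\chi=(t,\frac92,\frac52,\frac12),\\
I_2:&1\overset{99}{-}V\overset{39}{-}Q\overset{27}{-}VD_s\overset{15}{-}D_s, &\chi=(2+t,-2+t,\frac52,\frac12),\\
I_3:&\epsilon_l\overset{27}{-}V\epsilon_l\overset{15}{-}Q\epsilon_l\overset{27}{-}VD_l\overset{57}{-}D_l, &\chi=(t,\frac72,\frac32,\frac12),\\
I_4:&\epsilon_l\overset{27}{-}V\epsilon_l\overset{15}{-}Q\epsilon_l\overset{27}{-}VD_s\epsilon_l\overset{15}{-}D_s\epsilon_l,\quad &\chi=(t,t,\frac32,\frac12).
\end{array}$$
By Lemma 3.1, the composition factors are the intervals left after cutting the edges labelled $(\chi,\chi)$. Across an uncut edge the form changes by the ratio $(\delta-t)/(\delta+t)$. So, for real $t$, *a factor is unitary exactly when all its labels exceed $\lVert\chi\rVert^2$.*

**Proposition 4.2.** *Every irreducible module $L$ without a middle type is a composition factor of a degenerate principal series.*

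*Proof.* The union of the eight chains is a graph on the twenty non-middle types. It is the octagon
$$Q,\ VD_l,\ Q\epsilon_l,\ VD_s\epsilon_l,\ Q\epsilon,\ VD_l\epsilon_s,\ Q\epsilon_s,\ VD_s$$
with a tail at each vertex. Each chain consists of one edge of the octagon and the two adjoining tails. By (2.1), two of these types satisfy $\mu'\subset V\mu$ exactly when they are adjacent, and the multiplicity is then one. So the action of the $\tilde\omega$ on $L$ is given by *arrows*: one linear map between multiplicity spaces for each oriented edge.

By (2.2), $S''$ occurs in $S\mu$ exactly for the vertices $\mu$ of the octagon. Each of the other six representations in (2.2) occurs exactly for the ends of two disjoint tail edges. Every edge thus belongs to one $\tilde\eta$. On the multiplicity space of $\tilde\eta$, the operator $\mathcal D$ is a sum of the corresponding arrows, with coefficients independent of $L$. These coefficients are nonzero, since each edge lies in a chain on which $\mathcal D^2$ is generically invertible. Absorb them into the arrows. Then (4.1) says:

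- Crossing a tail edge and returning, from either end, is the scalar $N-(\chi,\chi)$.
- Two consecutive arrows around the octagon compose to zero.
- At each vertex of the octagon, the two return trips along the octagon add up to $N-(\chi,\chi)$.

Comparison with the chains shows that $N$ is the label of the edge.

If some arrow of the octagon is nonzero, choose a nonzero vector in its image, and take the chain containing that edge. Otherwise choose any nonzero vector in a multiplicity space, and any chain through its vertex. Move the vector along the chain in both directions. By the three relations, the resulting vectors span a submodule.

So $L$ is multiplicity free and supported on an interval of the chain. The return trips are nonzero inside the interval and zero on the edges leaving it. The interval is therefore obtained by cutting the edges labelled $(\chi,\chi)$. After rescaling basis vectors, $L$ is determined by this interval and by $(\chi,\chi)$. It is thus a factor of the degenerate principal series with the same value of $\Omega$. ∎

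**Corollary 4.3.** *The irreducible unitary modules with real central character and $\lVert\chi\rVert^2>9$ are those of the following modules, and of their duals, that satisfy this inequality:*

- *the factors of $I_1,I_2,I_3$ for $0\le t\le\frac12$, and of $I_4$ for $0\le t\le\frac52$;*
- *the intervals $\{\epsilon_l\}$, $\{1,V\}$, $\{D_l\}$, $\{1\}$, at $\lVert\chi\rVert^2=27,39,57,99$ respectively.*

*Proof.* Combine Lemma 4.1, Proposition 4.2 and the unitarity criterion of §4.2. ∎

## 5. The unitary dual

### 5.1. Results

**Theorem 5.1.** *The irreducible unitary $\mathbb H$-modules with real central character are the following.*

(a) *The nine discrete series.*

(b) *The modules $L(\sigma,\nu)$ with parameters in Table 2. For parameters in its second column, all composition factors of $X(\sigma,\nu)$ are unitary.*

(c) *The spherical modules whose central character is one of these:*

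- *that of $E_7$ or $E_7(a_2)$;*
- *that of a parameter in the second column of Table 2, in a row with $\sigma=\mathrm{St}$;*
- *a point in the closure of one of the regions $\mathcal F_1,\dots,\mathcal F_5$ of Proposition 5.2.*

**Table 2.** Semicolons separate alternatives. In the last column for $4A_1$, triples are taken up to order.

| Orbit | Closed complementary series | Further unitary parameters |
|---|---|---|
| $D_6$, $D_6(a_1)$, $D_5+A_1$, $D_6(a_2)$, $A_5+A_1$ | $t\le\frac12$ | none |
| $D_5(a_1)+A_1$, $A_3+A_2+A_1$ | $t\le1$ | none |
| $A_5''$ | $\gamma_1\le1$; $\ \gamma_2\ge1\ge\beta_1$ | $(1,1)$ |
| $D_4+A_1$ | $\nu_1+\nu_2\le1$; $\ \nu_1-\nu_2\ge1,\ \nu_1\le\frac32$ | $(\frac52,\frac32)$ |
| $D_4(a_1)+A_1$ | $\nu_1+\nu_2\le3,\ \nu_1\le\frac52$ | $(t,t)$ with $\frac32<t\le\frac52$, for the quotient containing $D_s$ |
| $A_3+2A_1$ | $p\le\frac12,\ p+2q\le\frac32$; $\ p\le\frac12,\ q\le\frac32,\ 2q-p\ge\frac32$ | none |
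| $(A_3+A_1)''$ | $x+y\le1$; $\ x+z\ge1\ge y+z,\ x\le1$ | $(t+1,t,t-1)$ with $1\le t\le2$ |
| $A_2+3A_1$ | $\beta_1\le1$; $\ \mathcal T=\{\beta_2\ge1,\ \gamma_2\ge2,\ \beta_1\le2\}$ | $\nu_1+\nu_2=1$; $\ \nu_1=1,\ \nu_2\le1$; $\ (1,2)$ |
| $4A_1$ | $a+b+c\le\frac32$; $\ a+b-c\ge\frac32,\ a\le\frac32,\ a+b\le2$ | $(\nu_1,\nu_2,\frac32)$ with $\nu_1+\nu_2\le3$, $\nu_i\le\frac52$; $\ (\frac12+2t,\frac32-t,\frac12+t)$ or $(2+t,2-t,t)$ with $t\le\frac12$; $\ (t,\frac72,\frac32)$ with $t\le\frac12$ or $t\in\{\frac72,\frac{13}2\}$ |

**Remark.** The theorem makes three corrections to [Ci1].

1. Only two edges of the triangle $\mathcal T$ appear there. The rest of $\mathcal T$, and the corresponding spherical modules, must be added.
2. The point $(\frac72,\frac72,\frac32)$ must be added in row $4A_1$.
3. In the spherical table, the segment $(\frac12+\nu,-\frac12+\nu,\frac52,\frac12)$ ends at $\nu=1$, not at $\frac32$.

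One can see independently that the printed list is incomplete, because it is not closed under duality. It contains a discrete series of $E_7(a_3)$ whose dual is the point in 2. It also contains the segment $\nu_1+\nu_2=3$ of row $D_4(a_1)+A_1$, whose duals form the third edge of $\mathcal T$.

Call the set $\lVert\chi\rVert^2\le9$ *the ball*. Outside the ball, the theorem is Corollary 4.3 sorted by lowest types:

- The spherical factors come from $I_1$ and $I_2$.
- The series $I_3(t)$ is a subquotient of $X$ in row $4A_1$ at $(t,\frac72,\frac32)$. Its factor containing $D_l$ is unitary for $t\le\frac12$ and for $t=\frac72,\frac{13}2$.
- The series $I_4(t)$ is a subquotient of $X$ in row $A_2+3A_1$ at $\{\beta_i\}=\{1,t+\frac12,|t-\frac12|\}$. Its factor containing $\epsilon_l$ is unitary for $t\le\frac52$ and for $t=\frac72$.
- The duals of $I_1,I_2,I_3$ are the rows $D_6$, $D_5+A_1$, $D_6(a_1)$. The dual of $I_4$ is the summand containing $D_s$ in row $D_4(a_1)+A_1$.
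- The interval $\{Q\epsilon_l,VD_s\epsilon_l\}$ and its dual lie in the rows $D_4+A_1$ and $A_5''$. Their central character is $(\frac52,\frac52,\frac32,\frac12)$, which forces the parameters $(\frac52,\frac32)$ and $(1,1)$.
- The remaining intervals are discrete series.

It remains to treat the ball. Note that, in a row with at least two parameters, *a cell that leaves the ball is not unitary*, by (P1) and Corollary 4.3. We pass from unitary cells to their closures by (P2) without further comment.

Below, $\alpha$ denotes a long root of $M$ and $\alpha'$ a short one, and $\zeta_\alpha\in D_l$ is a vector negated by $s_\alpha$.

### 5.2. Two-parameter cases

**$\mathbf{D_4+A_1}$.** The ball is $\nu_1^2+\nu_2^2\le\frac52$. The cell $\nu_1+\nu_2<1$ contains $0$. The cell $\nu_1-\nu_2>1$, $\nu_1<\frac32$ contains points $(\nu_1,0)$. There $X$ is unitarily induced from the complementary series $\nu_1<\frac32$ of $C_3$. So both cells are unitary. Every wall point in the ball lies in their closures, and every other cell leaves the ball.

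**$\mathbf{A_5''}$.** The ball is $g\le1$. The walls $\gamma_1=1$ and $\gamma_2=1$ cut the triangle $\beta_1<1$ into three cells.

- The first contains $0$.
- The second contains $(0,\nu_2)$ for $\frac12<\nu_2<1$. There $X$ is unitarily induced from $\tilde A_2+A_1$ with $A_1$-parameter $2\nu_2>1$, so it is not unitary.
- The third contains $(\nu_1,0)$ for $\frac13<\nu_1<\frac12$. There $X$ is unitarily induced from the complementary series $\nu_1<\frac12$ of $C_3$.

Every wall point in the ball lies in the closure of the first or third cell. The rest of the ball lies in the cell $\beta_1>1>\beta_2$, which leaves the ball.

**$\mathbf{D_4(a_1)+A_1}$.** The ball is $\nu_1^2+\nu_2^2\le\frac{13}2$. The cell $\nu_2<\nu_1<\frac52$, $\nu_1+\nu_2<3$ is unitary, by induction from $C_3$ at $\nu_2=0$. Every wall point in the ball lies in its closure, and every other cell leaves the ball.

At $(t,t)$, the summand containing $D_s$ is the dual of $I_4(t)$. The other summand is irreducible with constant signature for $\frac32<t<\frac52$. This interval leaves the ball, and Corollary 4.3 contains no module with lowest type $Q$. So that summand is not unitary there.

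**$\mathbf{A_3+2A_1}$.** The spaces $\mu^\sigma$ for $\mu=VD_l,\ Q,\ V\epsilon_l$ are spanned by $\alpha'\otimes\zeta_\alpha$, $\alpha\alpha'$ and $\alpha'$. The first two vectors lie in the same $W_{M'}$-type except for $M'=B_3$, where they lie in $11\times1$ and $1\times2$. The first and third differ only for $M'=A_2+\tilde A_1$. By (3.1), the signs are
$$Q:\ \tfrac12-p,\qquad V\epsilon_l:\ f(p,q)=(\tfrac32-p-2q)(\tfrac32-|p-2q|). \tag{5.1}$$
So unitarity requires $p\le\frac12$, and either $p+2q\le\frac32$ or $2q-p\ge\frac32$.

The set $\frac32<q<\frac52$, $p\le\frac12$ consists of one cell and one piece of a wall. Both leave the ball, and Corollary 4.3 contains no module with lowest type $VD_l$. So this set is excluded, and the closures of two cells remain. One contains $0$. The other is unitary by induction from $C_3$ at $p=0$.

**$\mathbf{A_2+3A_1}$.** The ball is $\beta_2^2+\beta_2\beta_3+\beta_3^2\le4$. If some $\beta_i=1$, then $L$ is a factor of $I_4$, and §4.2 gives the answer. Assume that no $\beta_i$ equals $1$.

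The spaces $\mu^\sigma$ for $VD_l$ and $\Lambda\epsilon_l$ are the sign line in $\operatorname{span}(M)\otimes D_l$ and the line $\bigwedge^2V^M$. For each $B_3\supset M$, both lie in $11\times1$, whereas $\epsilon_l$ restricts to $111\times0$. The short reflections orthogonal to $M$ fix the first line and negate the second. The signs are therefore
$$VD_l:\ \prod(1-\beta_i),\qquad \Lambda\epsilon_l:\ \prod(1-\beta_i)\prod(2-\gamma_j).$$
The cell $\beta_1<1$ contains $0$. Any other unitary point has $\beta_2>1>\beta_3$, hence $\gamma_1>2$. In the ball, $\gamma_3<2$ except at the vertex $(0,2)$ of $\mathcal T$, so $\gamma_2\ge2$. The remaining points with $\beta_1>2$ lie in a single cell, which leaves the ball. Only $\mathcal T$ is left.

To see that $\mathcal T$ is unitary, take a point of its edge with $\beta_2=1$ and $\beta_3=t-\frac12$, where $1<t<\frac32$. There $L=I_4(t)$ is unitary, and the radical has dimension $192-24=168$. The radical contains $VD_l$ and no type of smaller height. It does not contain $Q$, which has no sign vector for $A_2$.

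So the radical has a factor in row $A_3+2A_1$. This factor has $p=\frac12$ by (5.1), and $q=t$ by comparing $\lVert\chi\rVert^2$. It is unitary by the previous case. Its parameter lies on one wall only, where the $B_3$-operator has rank $7$. By (P1), its dimension is $7\cdot24=168$, so it is the whole radical.

Thus $X$ has exactly two factors, both unitary, containing $\epsilon_l$ and $VD_l$ respectively. The form is positive on both of these types inside $\mathcal T$. By (P2), $\mathcal T$ is unitary.

### 5.3. Maximal parabolic cases

Four one-parameter rows meet the ball. In each, the range in Table 2 is exactly the ball. So it is enough to find $X(\sigma,t)$ as a subquotient at a boundary point of a unitary cell of §5.2.

The module $X(\sigma,t)$ of row $A_5+A_1$ occurs in row $A_5''$ on the walls $\gamma_i=1$. The rank-one modules $\operatorname{Ind}_{\tilde A_2}^{C_3}(\mathrm{St}\otimes\frac12)$ and $\operatorname{Ind}_{B_2}^{B_3}(\mathrm{St}\otimes1)$ are reducible by Lemma 3.1. By Theorem 2.1(b), they contain the two starred discrete series. Hence row $D_6(a_2)$ occurs on walls of row $A_5''$, and row $D_5(a_1)+A_1$ occurs on walls of row $D_4+A_1$. In these two rows, every wall point in the ball bounds a unitary cell.

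Finally, consider row $A_3+A_2+A_1$. For $t\le\frac12$ it occurs in row $A_3+2A_1$ at $(|\frac12-2t|,\frac12+t)$. For $\frac12\le t\le1$ it occurs on the edge $\gamma_2=2$ of $\mathcal T$.

### 5.4. Three-parameter cases

**$\mathbf{(A_3+A_1)''}$.** The reflections fixing $\alpha'$ generate a group $W(B_3)$, acting in the usual way on $(x,y,z)$. We use the types $D_s$, $VD_l$ and $Q$. The last two have multiplicity spaces $\alpha'\otimes D_l$ and $\alpha'\cdot V^M\cong V^M$.

By Theorem 2.1(b), none of these types contains the sign character of $B_2$ or of $\tilde A_2$. So the $\tilde A_2$-factors of $J$ are trivial on them, and $J$ is a product over the positive roots of $B_3$. From (3.1) we get:

- The sign on $D_s$ is that of $\prod(1-x_i)$.
- The determinant on $VD_l$ has the sign of $\prod(1-|x_i\pm x_j|)$.
- On $Q$ the form is $-J$. The factor of a root $\rho\in\{e_i,e_i\pm e_j\}$ of $B_3$ fixes $\rho^\perp$ and multiplies $\rho$ by $(t-1)/(t+1)$, where $t=(\rho,\nu)$.

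Assume that $L$ is unitary.

*Step 1: $x-y\le1$ and $y-z\le1$.* If not, take $\varpi=(1,0,0)$ or $(1,1,0)$ respectively, and move along $\nu+s\varpi$ for $s\ge0$. Choose the gallery so that the roots orthogonal to $\varpi$ come first. Their factors are constant, and the other factors are invertible on $Q$. So the signature on $Q$ is constant. As $s\to\infty$, $J$ tends to the product of the constant factors, which fixes $\varpi$. The form is then negative on $\varpi$, a contradiction.

*Step 2: the walls $|x_i\pm x_j|=1$.* Here $\nu$ is conjugate to $(p+\frac12,p-\frac12,2q)$ with $p,q\ge0$. The shift from $(p,p,2q)$ is too small to reach any $-|\delta|$. So (P4) applies, with the quotient
$$Y'(p,q)=\operatorname{Ind}_{A_1+\tilde A_1}(\epsilon_s\otimes(p,q)).$$
The types $V$ and $VD_l$ occur once in $Y'$. They lie in the same $W_{M'}$-type except for $M'=A_2+\tilde A_1$. So the sign on $VD_l$ is that of $f(p,q)$ in (5.1).

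If $f=0$, then $\nu$ is conjugate to $(t+1,t,t-1)$ with $t\ge0$. The sign on $D_s$ forces $t=0$ or $1\le t\le2$.

If $f>0$, then $p+2q<\frac32$, because $|p-2q|>\frac32$ contradicts Step 1. The sign on $D_s$ is that of $(\frac12-p)(\frac12-q)$, so $p,q\le\frac12$. These points, and the point $(1,1,0)$ given by $t=0$, lie in the second column of Table 2.

*Step 3: the other points.* An even number of the six roots $x_i\pm x_j$ exceed $1$. By Step 1, these roots form one of the sets
$$\emptyset,\qquad\{x+y,\ x+z\},\qquad\{x+y,\ x+z,\ x-z,\ y+z\}.$$
The third region has boundary points with $x-y=1$ and $y+z>1>y-z$, where $f=(1-y-z)(1-y+z)<0$. The form on $VD_l$ is nondegenerate on this convex region, so it has a negative direction throughout. In the second region $y<1$, and the sign on $D_s$ gives $x\le1$.

Conversely, the cell $x+y<1$ contains $0$. The cell $x+z>1>y+z$, $x<1$ contains points with $y=z$. There $\chi$ is conjugate to $(y,0,1+\frac x2,-1+\frac x2)$, so $X$ is unitarily induced from $C_3$. Since $2y<1$ and $x<1$, the parameter is joined to $0$ in $C_3$ without crossing a wall.

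At $(t+1,t,t-1)$, the module $L$ is a factor of $\operatorname{Ind}_{A_2+\tilde A_1}(\epsilon_s\otimes\frac t2)$. For $1\le t\le2$, the dual of this module is a subquotient of $X$ on the edge $\gamma_2=2$ of $\mathcal T$. So $L$ is unitary.

**$\mathbf{4A_1}$.** The ball is $a^2+b^2+c^2\le\frac{35}4$. The spaces $\mu^\sigma$ for $D_l$, $V$, $V\epsilon_s$, $\epsilon_l$ are lines, the first three spanned by $\zeta_\alpha,\alpha,\alpha$. By (3.1), the signs are
$$V:\ G=\prod(\tfrac32-a_i),\qquad V\epsilon_s:\ G\prod(2-|a_i\pm a_j|),\qquad \epsilon_l:\ \prod(\tfrac32-|a\pm b\pm c|).$$

*Case 1: some $a_i=\frac32$.* Call the other coordinates $\nu_1\ge\nu_2$. Then $L$ is the factor containing $D_l$ of $\operatorname{Ind}_{B_2}(\epsilon_l\otimes(\nu_1,\nu_2))$, which is dual to $X$ in row $D_4(a_1)+A_1$. By §5.2, all its factors are unitary when $\nu_1+\nu_2\le3$ and $\nu_1\le\frac52$.

Elsewhere in the ball, this module is either irreducible and non-unitary, or the sum of $I_4$ and a non-unitary irreducible module. Since $I_4$ does not contain $D_l$, the module $L$ is not unitary there.

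*Case 2: $G\neq0$ and the parameter is conjugate to $(p,1+q,-1+q)$ with $p,q\ge0$.* The condition $G>0$ requires either $p<\frac32$, $q<\frac12$ or $p>\frac32$, $q>\frac12$. The points with $p,q\le\frac12$ bound the second unitary cell of Case 3. So assume $p>\frac12$.

The shift from $(p,q,q)$ reaches a value $-|\delta|$ only when $p-2=-\frac32$. Hence (P4) applies, with the quotient $Y=\operatorname{Ind}_{A_1+\tilde A_1}(\epsilon_l\otimes(p,q))$. By §3.1, the walls of $Y$ are
$$p\in\{\tfrac12,\tfrac32,\tfrac72\},\quad q\in\{\tfrac12,\tfrac52,\tfrac72\},\quad|p\pm2q|=\tfrac32,\quad|p\pm q|=3.$$
Off these walls $L=Y$. Its dual $Y'(p,q)$ is then irreducible, and is not unitary by Step 2. On these walls, only two segments in the ball remain, and both are unitary.

- Let $(p,q)=(\frac12+2t,\frac12-t)$ with $0\le t\le\frac12$. Let $\tau$ be the two-dimensional quotient of $\operatorname{Ind}_{A_1}^{A_2}(\mathrm{St}\otimes\frac32)$. Its weights take the values $\pm(-1,2)$ on the simple roots, so $\tau$ is self-dual. Now $L$ is a factor of $\operatorname{Ind}_{A_2+\tilde A_1}(\tau\otimes1\otimes t)$. The dual module $\operatorname{Ind}_{A_2+\tilde A_1}(\tau\otimes\mathrm{St}\otimes(-t))$ occurs in row $A_3+2A_1$ at $(|\frac12-2t|,\frac12+t)$, where all factors are unitary.
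- Let $p+q=3$. The parameter is conjugate to $(2+t,2-t,t)$ with $0\le t\le\frac12$, and $L$ is a factor of $\operatorname{Ind}_{\tilde A_2+A_1}(\epsilon_l\otimes t)$. The dual module occurs in row $A_5''$ at a wall point in the ball.

*Case 3: no $a_i$ equals $\frac32$ and no $|a_i\pm a_j|$ equals $2$.* The signs on $V$ and $V\epsilon_s$ give two conditions. First, $a<\frac32$ or $b>\frac32>c$. Second, an even number of the $a_i\pm a_j$ exceed $2$.

Suppose that none exceeds $2$. Then $a+b<2$ and $a<\frac32$. The sign on $\epsilon_l$ excludes $a+b+c>\frac32>a+b-c$, which leaves the closures of two cells. The first contains $0$. The second is unitary by induction from $C_3$ at $c=0$, since $(a,b)$ is joined to $0$ in $C_3$ without crossing a wall.

Suppose that two exceed $2$, so that $a+c>2>\max(b+c,a-c)$. The only wall meeting this set is $a+b-c=\frac32$. Each cell or piece of wall in the set has in its closure the point $(2-c_0,2-c_0,c_0)$, with $c_0=\frac56$ if $a<\frac32$ and $c_0=\frac14$ if $b>\frac32$. At that point, $X$ has a factor in row $A_3+2A_1$ with $p=2-c_0>\frac12$. By (5.1), this factor contains $Q$ and is not unitary. Along the wall, the radical is induced from $\mathrm{St}$ on $A_2$ and does not contain $Q$. So the non-unitary factor occurs in the limit of $L$ in every case, and (P2) excludes the whole set.

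Suppose that at least four exceed $2$. Then $a-c>2$, so $b>\frac32$. In the ball $a-b<2$, so $b+c>2$. From $a>2+c$ and $b>2-c$ we obtain, in the ball, successively $c<\frac12$, $a<\frac52$ and $a-b+c<\frac32$. Such a point lies on no wall, and this persists as $a$ increases to the boundary of the ball. Its cell therefore leaves the ball.

This proves part (b) of the theorem.

### 5.5. The 0-complementary series

For dominant $\chi$, put $d=\chi_1-\chi_2-\chi_3-\chi_4$ and $(u_1,u_2,u_3)=(2\chi_2,2\chi_3,2\chi_4)$. Write $d_{12}=d+u_1+u_2$, and similarly for other subscripts. The positive long roots are the $u_i$, the eight roots $d,d_1,\dots,d_{123}$, and $\theta=d+d_{123}$. The highest short root is $\chi_1+\chi_2$.

**Proposition 5.2.** *The principal series is irreducible and unitary exactly when $\chi_1+\chi_2<2$ and $\chi$ lies in one of the regions*
$$\mathcal F_1:\ \theta<1;\qquad \mathcal F_2:\ d_{123}>1>d_{12};\qquad \mathcal F_3:\ d_{13}>1>d_1,d_{23};$$
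$$\mathcal F_4:\ u_1>1>d_{23};\qquad \mathcal F_5:\ u_1,d_2>1>u_2,d_3.$$

We regard the inequality $\chi_1+\chi_2<2$ as part of the definition of each $\mathcal F_i$.

*Proof.* Let $\chi$ be a generic point of a cell. At a generic point of a wall there are two composition factors: an irreducible $X$ from one of the rows of §5.4, and its dual. On the four unitary cells of §5.4, every short root is at most $2$.

Suppose that the cell is unitary and $\chi_1+\chi_2>2$. The cell lies in the ball, so dilating $\chi$ leads to a wall. There $\chi_1+\chi_2>2$ still holds, which contradicts (P2).

Now let $\chi_1+\chi_2<2$, and let $\Phi$ be the set of long roots exceeding $1$. If $\Phi$ is empty, the cell contains $0$. Otherwise contract $\chi$ until a minimal root $\rho\in\Phi$ equals $1$. The sign on $\epsilon$ is $(-1)^{|\Phi|}$. By (P2), the cell is unitary exactly when $|\Phi|$ is even and the module $X$ of row $4A_1$ on this wall is unitary.

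The parameter of that module has $a<\frac32$ and $a+b<2$. By Case 3, it is unitary exactly when an even number of the $|a\pm b\pm c|$ exceed $\frac32$. The long roots making an obtuse angle with $\rho$ take the values $\pm a\pm b\pm c-\frac12$. So we have the following rule.

> The cell is unitary exactly when $\Phi$ has an even number of elements and an even number of them are obtuse to $\rho$.

The set $\Phi$ cannot contain both $u_1$ and $d_3$, since $\chi_1+\chi_2\ge u_1+d_3$. Put $\Phi_4=\{\theta,d_{123},d_{12},d_{13}\}$. The possible nonempty sets of even size are these.

| $\Phi$ | $\rho$ | Roots of $\Phi$ obtuse to $\rho$ | Result |
|---|---|---|---|
| $\{\theta,d_{123}\}$ | $d_{123}$ | none | $\mathcal F_2$ |
| $\Phi_4$ | $d_{13}$ | none | $\mathcal F_3$ |
| $\Phi_4\cup\{d_1,u_1\}$ | $u_1$ | none | $\mathcal F_4$ |
| $\Phi_4\cup\{d_1,d_{23}\}$ | $d_1$ or $d_{23}$ | the other one | not unitary |
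| $\Phi_4\cup\{d_1,d_{23},d_2,u_1\}$ | $u_1$ or $d_2$ | $d_2,d_{23}$, or $u_1,d_{13}$ | $\mathcal F_5$ |
| $\Phi_4\cup\{d_1,d_{23},d_2,d_3\}$ | $d_3$ | $d_{12}$ | not unitary |

This proves the proposition. ∎

### 5.6. Spherical modules

We prove part (c) of the theorem. If $\sigma=\mathrm{St}$, then $X$ contains $\epsilon$. On a closed complementary series, the factor containing $\epsilon$ is unitary. Its dual is the spherical module with the same central character. The intervals $\{1\}$ and $\{1,V\}$ give the central characters of $E_7$ and $E_7(a_2)$. So all the modules in (c) are unitary.

Conversely, the dual $L'$ of a unitary spherical module is unitary and contains $\epsilon$. If $L'$ is itself spherical, the form on $\epsilon$ is nonzero. The principal series is then irreducible, and Proposition 5.2 applies. Otherwise $L'$ is listed in (a) or (b), and there are four possibilities to check.

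- The rows with $\sigma=\epsilon_s$ do not contain $\epsilon$.
- Each module in the last column of Table 2 was found inside a module that does not contain $\epsilon$.
- The central characters of $E_7(a_5)$, and of the unitary modules in the two starred rows, lie in the closed complementary series of $D_4+A_1$ or $A_5''$.
- By §4, the only other discrete series containing $\epsilon$ are those of $E_7$ and $E_7(a_2)$.

In every remaining case, $L'$ lies in a closed complementary series with $\sigma=\mathrm{St}$. This completes the proof of Theorem 5.1. ∎
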